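\documentclass[10pt]{amsart}
\usepackage{amssymb,mathtools,geometry,parskip}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defin}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{The limiting patterns of one-dimensional Schelling segregation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In Schelling's model, individuals of two types live on a ring and are unhappy when less than a proportion $\tau$ of those within distance $w$ share their type. Barmpalias, Elwes and Lewis-Pye proved that almost nobody moves when $\tau<\kappa\approx0.353$, and that exponentially long segregated runs form when $\kappa<\tau<\frac12$. We identify the final configuration in the second range. At an explicit scale it converges to a Poisson--Voronoi tessellation with independently coloured cells, and the run-length has an explicit limit law. We also settle the case $\tau=\kappa$, where there is no limit but a one-parameter family of limit points. Below $\kappa$ we find a second threshold, at exactly $\frac13$, for the expected run-length. The intolerance may vary with $w$, and the results cover all $\tau\le\frac12$, including the passage from exponential to linear run-lengths near $\frac12$.
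\end{abstract}
\maketitle

\section{Introduction}

Schelling's model of segregation \cite{TS} shows how mild local preferences can turn a random mixture into a pattern of large homogeneous regions. The rigorous theory has mostly asked when this happens, and has bounded the size of the regions. Here we ask what the pattern is.

The model is as follows. Each of $n$ nodes on a circle independently receives type $\alpha$ or $\beta$, with equal probabilities. The neighbourhood $\NN(u)=[u-w,u+w]$ has $N=2w+1$ nodes, and $u$ is \emph{happy} if at least $T=\lceil\tau N\rceil$ of them have the type of $u$. We always take $\tau\le\frac12$. At each stage of the \emph{standard model}, a uniformly chosen pair of unhappy nodes of opposite types swap. At each stage of the \emph{simple model}, one uniformly chosen unhappy node changes type. Either process ends when no move is available. A \emph{run} is an interval of nodes of one type. We write $R$ for the length of the maximal run containing node $0$ in the final configuration, and call a node \emph{changed} if its final and initial types differ.

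Brandt, Immorlica, Kamath and Kleinberg \cite{BK} proved that $R$ is polynomial in $w$ when $\tau=\frac12$. Holden and Sheffield \cite{HS} later found the scaling limit of the simple model at that value. Other values of $\tau$ were treated by Barmpalias, Elwes and Lewis-Pye \cite{BEL}. Let $\kappa\approx0.353092$ solve
\[ (\tfrac12-\kappa)^{1-2\kappa}=(1-\kappa)^{2-2\kappa}. \]
They showed that for fixed $\tau<\kappa$ a given node is unlikely to change, while for fixed $\tau\in(\kappa,\frac12)$ one has $R\ge e^{w/d}$ with high probability, for a constant $d$. Their argument also traps $R$ between distances to nodes of high bias. This determines its exponential rate, but gives no limit law. They left the case $\tau=\kappa$ aside, and the thresholds are also left open in \cite{BEL2}. The constant $1-\kappa$ had appeared earlier in the work of Durrett and Steif \cite{DS} on threshold voter systems, and Steif \cite{St} proved that the threshold voter automaton behaves differently at this value than on either side of it. In two dimensions exponential segregation is established in \cite{IKLZ,OF}. The latter paper obtains upper and lower bounds, with different exponents, from a shape theorem and a race between growing regions.

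\textbf{Our contribution.} We let $n\to\infty$ first and then $w\to\infty$. All results hold for both models. We allow $\tau$ to depend on $w$, and assume that $\tau\to\tau_*$. Put $h=N-2(T-1)$, so that $h=(1-2\tau)N+O(1)$. For $\tau_*>\frac14$ the outcome is governed by two densities:
\begin{equation}\label{densities}
\lambda=p(\tau_*)\,\frac hN\,2^{-N}\binom{N}{T-1},\qquad
\mu=\Big(2\tau_*-\frac12\Big)2^{-w-1}\binom{w+1}{T}.
\end{equation}
The first is the density of \emph{seeds}, from which long runs grow. The second is the density of \emph{barriers} of a given type, which stop runs of the other type.

The constant $p(\tau)\in(0,1]$ is defined as follows. Let $(W_j)_{j\in\mathbb Z}$ be a two-sided random walk with $W_0=0$, whose steps away from the origin are $+1,0,-1$ with probabilities $\frac{1-\tau}2,\frac12,\frac\tau2$. Mark each integer independently with probability $\tau$. Set $p(\frac12)=1$, and for $\frac14<\tau<\frac12$ set
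\[ p(\tau)=\PP\big(\text{for all $k\ge0$, more than $k$ marked $j$ have $W_j\le k$}\ \big|\ W_j>0\text{ for all }j<0\big). \]

The first theorem measures how much happens below $\kappa$.

\begin{thm}\label{sub}
Suppose $T-\kappa N\to-\infty$. If $\tau_*\le\frac14$ then $\EE R\to3$. If $\tau_*>\frac14$ then
\[ \PP(0\text{ is changed})\sim\lambda/\mu\qquad\text{and}\qquad \EE R-3\sim6\lambda/\mu^2 . \]
In particular, for fixed $\tau$, the expected run-length tends to $3$ if $\tau<\frac13$, has order $\sqrt w$ if $\tau=\frac13$, and is exponential in $w$ if $\frac13<\tau<\kappa$.
\end{thm}

From $\kappa$ onwards there are scaling limits. A \emph{pattern} is a locally finite family of disjoint open intervals of $\mathbb R$, called \emph{domains}, each with a type. We say that the final configuration \emph{converges at scale $L$} to a random pattern if the following two statements hold.
\begin{enumerate}
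\item There is a coupling under which, for all $A,\epsilon>0$, the following has probability tending to $1$. Among the nodes $u$ for which $u/L$ lies in $[-A,A]$ and at distance at least $\epsilon$ from all endpoints of domains, those with $u/L$ in a domain end with the type of that domain, and at most $\log^2w$ of the others are changed.
\item $R/L$ converges in law, and with all moments, to the length of the domain containing $0$ (which is $0$ if there is no such domain).
\end{enumerate}

For $b\ge0$ we define a pattern $\Pi_b$. Place seeds of each type at rate $\frac12$ and barriers of each type at rate $b$, as four independent Poisson processes. Each seed grows in both directions at unit speed. A front stops when it meets another front or a barrier of the opposite type. Formally, let $z<z'$ be consecutive seeds. Let $q$ be the first barrier in $(z,z')$ of type opposite to $z$, or $z'$ if there is none. Let $q'$ be the last barrier in $(z,z')$ of type opposite to $z'$, or $z$ if there is none.
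\begin{itemize}
\item If $q\le q'$, then $[z,q)$ takes the type of $z$ and $(q',z']$ takes that of $z'$.
\item If $q'<q$ and the seeds agree, then $[z,z']$ takes their type.
\item Otherwise $[z,e)$ takes the type of $z$ and $(e,z']$ that of $z'$, where $e$ is the median of $q',\frac{z+z'}2,q$.
\end{itemize}
The domains are the components of the set of points which receive a type. Thus $\Pi_0$ is the Poisson--Voronoi tessellation, with cells coloured by fair coins and adjacent cells of equal colour merged.

\begin{thm}\label{crit}
Suppose $T-\kappa N\to s\in\mathbb R$. Then the final configuration converges at scale $1/\lambda$ to $\Pi_b$, where
\[ b=b(s)=\frac{4\kappa-1}{4\sqrt2\,\kappa(1-2\kappa)\,p(\kappa)}\Big(\frac{1-2\kappa}{2-2\kappa}\Big)^{s-\kappa-1/2}. \]
Moreover
\[ \PP(0\text{ is changed})\to\frac{1+2b}{2(1+b)^2},\qquad \lambda\,\EE R\to\frac{15+52b+48b^2}{4(1+b)^3(1+2b)}. \]
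For $\tau=\kappa$ these quantities do not converge as $w\to\infty$. The subsequential limits of the final configuration are then exactly the patterns $\Pi_{b(s)}$ with $s\in[0,1]$.
\end{thm}

Our main result replaces the lower bound of \cite{BEL} by a limit theorem.

\begin{thm}\label{main}
Suppose that $\tau\in(\kappa,\frac12)$ is fixed, or more generally that $T-\kappa N\to\infty$ and $h/\sqrt w\to\infty$. Then the final configuration converges at scale $1/\lambda$ to $\Pi_0$. In particular $\EE R\sim\frac{15}{4\lambda}$, and the limit law of $\lambda R$ has density
\[ \tfrac29\,y\,\big(e^{-y/2}+(3y-1)e^{-2y}\big),\qquad y>0. \]
\end{thm}

For fixed $\tau$, the scale $1/\lambda$ has order $\sqrt w\,\big(2\tau^\tau(1-\tau)^{1-\tau}\big)^{2w}$. What remains is the window in which $\frac12-\tau=O(w^{-1/2})$.

\begin{thm}\label{half}
Suppose $h/\sqrt w\to a\in[0,\infty)$. Then the final configuration converges at scale $w$ to a pattern whose law depends only on $a$. Its domains have length greater than $1$, alternate in type, and cover $\mathbb R$ apart from their endpoints.
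\end{thm}

This pattern is constructed from a Brownian motion in Section \ref{sechalf}. For $\tau=\frac12$ and the simple model, the scaling limit is due to Holden and Sheffield. Every sequence of intolerances $\tau\le\frac12$ has a subsequence to which one of the four theorems applies. We do not have closed forms for $p(\tau)$ or for the law in Theorem \ref{half}.

We prove these theorems for the simple model on $\mathbb Z$. The next result transfers them to the ring. For $\tau\le\frac12$ it confirms the informal conjecture in \cite{BEL} that the two models agree locally.

\begin{thm}\label{transfer}
Fix $w$, $k$ and $\tau\le\frac12$. In either model, as $n\to\infty$, the joint law of the initial and final types in $[-k,k]$ converges to that for the simple model on $\mathbb Z$. So do all moments of $R$.
\end{thm}

Section \ref{secnot} introduces seeds and barriers. Theorem \ref{sub} is proved in Section \ref{secsub}, Theorems \ref{crit} and \ref{main} in Section \ref{secmain}, Theorem \ref{half} in Section \ref{sechalf} and Theorem \ref{transfer} in Section \ref{secstd}. Sections \ref{def1} and \ref{def2} contain deferred proofs.

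\section{Notation, terminology and first observations}\label{secnot}

We identify $\alpha$ with $+1$ and $\beta$ with $-1$, and use $\gamma$ for either type. The \emph{bias} $\Theta_t(J)$ of a set $J$ is the sum of its types at time $t$, and $\Theta_t(u)=\Theta_t(\NN(u))$. A node is \emph{$\gamma$-active} if $\gamma\Theta_t(u)\ge h$. So a node of type $-\gamma$ is unhappy exactly when it is $\gamma$-active. The letters $c,C$ denote positive constants which may change from line to line. Except in Section \ref{secstd} we take $w$ large, the constants do not depend on $w$, and `with high probability' refers to $w\to\infty$.

Following \cite{BEL}, an interval of $w+1$ nodes is \emph{$\gamma$-stable} if it has at least $T$ nodes of type $\gamma$, or equivalently if $\gamma$ times its bias is at least $w+2-h$. No node of such an interval ever changes to $-\gamma$. A \emph{firewall} is a run of length at least $w+1$. It never changes.

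\textbf{The process on the line.} On $\mathbb Z$ we let each unhappy node change type at rate $1$. The initial firewalls cut $\mathbb Z$ into finite pieces which evolve independently. Each change increases the number of agreeing pairs at distance at most $w$, so each piece reaches a final state with no unhappy node.

We use two constructions of this process. In the first, each node has a Poisson \emph{clock} of rate $1$, and takes type $\gamma$ if it is $\gamma$-active when the clock rings. This construction is monotone in the initial configuration. In the second, each node $v$ has independent exponential \emph{delays} $E_{v,1},E_{v,2},\dots$ of mean $1$. It makes its $k$th change once it has spent time $E_{v,k}$ unhappy since its previous change, or since time $0$ if $k=1$.

\begin{lem}[Tails]\label{tails}
Let $V$ be an interval of at most $CL$ nodes. Start with random types in $V$ and type $\beta$ elsewhere, and suppose that with probability at least $c$ some node ends with type $\alpha$. Then, for the original process, $R/L$ has exponential tails uniformly in $w$.
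\end{lem}
\begin{proof}
The modified processes for disjoint translates of $V$ are independent. By monotonicity, a node which ends with type $\alpha$ in one of them does so in the original process. The same holds with the types exchanged. So a final run covers $k$ given disjoint translates with probability at most $2(1-c)^k$.
\end{proof}

The next lemma says that a strongly biased interval becomes a firewall whatever its surroundings do. It plays the role of the firewall incubators of \cite{BK}, and is proved in Section \ref{def1}.

\begin{lem}[Permanence]\label{perm}
Let $\max(\frac75h,7\sqrt w)\le H\le0.9w$, and let $J$ be an interval with $|J|\ge w+1$. Start from any configuration in which all nodes within distance $H\log^5w$ of $J$ have bias at least $H$. Then, except with probability
\[ C(|J|/w)\,e^{-cH^2/w}+|J|\,(4/5)^{\log^2w}, \]
$J$ becomes an $\alpha$-firewall, and all its nodes are $\alpha$-active until it does.
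\end{lem}

\textbf{Seeds and barriers.} Put $x=h/\sqrt N$. For the rest of this section we suppose that $x\to\infty$ and $\tau_*>\frac14$. The definitions refer to the initial configuration.

\begin{defin}
A node $u$ is a \textbf{$\gamma$-barrier} if $[u,u+w]$ is $\gamma$-stable, but no $[v,v+w]$ with $u-w-1\le v<u$ is. It is a \textbf{$\gamma$-spark} if it is $\gamma$-active, but no node of $[u-N,u-1]$ is. For a $\gamma$-spark $u$, let $I_u$ be the set of nodes within distance $w/2$ of $u$, and let $W(v)=(h-\gamma\Theta_0(v))/2$. Let $k(u)$ be the least $k\ge0$ such that at most $k$ nodes $v\in I_u$ of type $-\gamma$ have $W(v)\le k$. The spark is a \textbf{seed} if $k(u)>\log w$, and a \textbf{dud} otherwise.
\end{defin}

A $\gamma$-spark has bias exactly $\gamma h$. All nodes of $I_u$ are neighbours of each other, and $v$ becomes active after $W(v)$ changes among them. So $k(u)$ is the size of a threshold cascade in the sense of Granovetter \cite{Gr}. The division into seeds and duds refines the dichotomy of \cite[Section 4]{BEL}, from which we also take the idea of smoothness.

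\begin{defin}\label{regular}
A $\gamma$-spark $u$ is \textbf{smooth} if every interval $J\subseteq[u-5N-w,u+5N+w]$ satisfies
\[ \big|\gamma\Theta_0(J)-h|J\cap\NN(u)|/N\big|\le h/\sqrt x. \]
It is \textbf{regular} if it is smooth and:
\begin{enumerate}
\item[(i)] if $u$ is a seed, some sequence of changes to $\gamma$ in $I_u\cup[u,u+w]$, each at a node which is unhappy when its turn comes, makes $[u,u+w]$ a firewall;
\item[(ii)] if $x\le w^{1/12}$, then $I_u$ has at least $w/x^4$ unhappy nodes of type $-\gamma$ (so that $u$ is a seed).
\end{enumerate}
\end{defin}

Within distance $5N$ of a smooth $\alpha$-spark $u$, the following hold.
\begin{enumerate}
\item[$(\dagger_1)$] No node is $\beta$-active, and all $\alpha$-active nodes are within $N/\sqrt x$ of $u$. Hence there is no other spark.
\item[$(\dagger_2)$] No interval is $\beta$-stable, since $w-h\ge cw$. If $h\le0.6w$, then intervals of $w+1$ nodes have bias of modulus at most $0.31w$, whereas stability requires at least $0.4w$.
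\end{enumerate}
Note also that from any $\gamma$-active node one can reach a $\gamma$-spark by moving left through $\gamma$-active nodes, in steps of length at most $N$. We call this its \emph{chain}.

\begin{lem}[Confinement]\label{confine}
Let $V$ be an interval, and consider a time up to which none of the $w$ nodes on either side of $V$ has changed to $\gamma$. If no node of $V$ is initially $\gamma$-active, then no node of $V$ has changed to $\gamma$. If all initially $\gamma$-active nodes of $V$ lie in $I_u$, for a smooth $\gamma$-dud $u$, then there have been at most $\log w$ changes to $\gamma$ in $V$, each the first change of a node of $I_u$.
\end{lem}
\begin{proof}
Take $\gamma=\alpha$. In the first case, the first node to change to $\alpha$ would have bias at most its initial bias, which is impossible. In the second, let $D$ be the set of initially $\beta$ nodes $v\in I_u$ with $W(v)\le k(u)$. Then $|D|\le k(u)\le\log w$. Consider the earliest change to $\alpha$ in $V$ which is not the first change of a node of $D$, and let it occur at $v$. If $v$ has changed before, its bias has risen from at most $-h$ by at most $2|D|$, which is too little. Otherwise $v\notin D$ and its bias is at most $\Theta_0(v)+2|D\cap\NN(v)|$. This is less than $h$. Indeed, either $v\in I_u$ and $W(v)>k(u)$; or $v\notin I_u$ has a neighbour in $I_u$, and $\Theta_0(v)\le\frac45h$ by smoothness; or $v$ has no neighbour in $I_u$, and $\Theta_0(v)<h$.
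\end{proof}

The following three lemmas are proved in Section \ref{def1}.

\begin{lem}[Sparks]\label{sparks}
We have $p(\tau_*)>0$. A given node is a $\gamma$-spark with probability $(1+o(1))\lambda/(2p(\tau_*))$. Given that it is, it is regular with high probability, and is a seed with probability $p(\tau_*)+o(1)$.
\end{lem}

\begin{lem}[The ratio of the densities]\label{ratio}
The ratio $\mu/\lambda$ tends to $\infty$, $b(s)$ or $0$ according as $T-\kappa N$ tends to $-\infty$, $s$ or $\infty$.
\end{lem}

\begin{lem}[Poisson limits]\label{poisson}
A given interval of $w+1$ nodes is stable with probability $O(\mu)$. After multiplying positions by $\mu$, the barriers of the two types converge to independent Poisson processes of rate $1$. In a window of length $O(1/\mu)$, with high probability every $\gamma$-stable interval begins within distance $w$ of a $\gamma$-barrier.

If $\mu/\lambda\to b<\infty$ then, after multiplying positions by $\lambda$, the seeds, duds and barriers of the two types converge to independent Poisson processes. For each type the rates are $\frac12$, $\frac12(p(\tau_*)^{-1}-1)$ and $b$ respectively.
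\end{lem}

\section{The case \texorpdfstring{$\tau<\kappa$}{tau less than kappa}}\label{secsub}

\textbf{Outline.} Suppose first that $\tau_*>\frac14$, and put $\ell=\lfloor1/\mu\rfloor$. This is exponential in $w$, and $\lambda\ell\to0$ by Lemma \ref{ratio}. So a typical seed is alone, and fills the gap between two stable intervals of the opposite type. We show that everything else contributes a smaller order.

Call a block $[j\ell,(j+1)\ell)$, with $j$ even and non-zero, \emph{closed} if it initially contains stable intervals of both types. Blocks are closed independently, with probability at least $c$ by Lemma \ref{poisson}. Let $X$ be the least $k$ such that $[-k\ell,k\ell)$ contains two closed blocks on each side of $0$, and call $[-X\ell,X\ell)$ the \emph{range}. Let $R_0$ be the length of the initial run at $0$. Then $\EE R_0=3$ and $R,R_0\le2X\ell$. If an event $\mathcal E$ depends on the initial types in at most two intervals of length $O(N)$, then ignoring the blocks which meet them gives
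\begin{equation}\label{Xtail}
\PP(X\ge k,\ \mathcal E)\le Ce^{-ck}\,\PP(\mathcal E).
\end{equation}

\textbf{Discarding unlikely configurations.} Let $B$ be the total number of objects of the following kinds:
\begin{enumerate}
\item irregular sparks in the range;
\item pairs of distinct sparks in the range;
\item initially active nodes within $5N$ of $0$ or of $-X\ell$;
\item sparks in the range, if some initial stable interval meets $[-N,N]$.
\end{enumerate}
Sum \eqref{Xtail} over $k$ and over the possible positions. By Lemma \ref{sparks}, the first kind contributes $o(\lambda\ell)$ to $\EE[XB]$. So do pairs of sparks within $5N$ of each other, by $(\dagger_1)$. More distant sparks are independent, and contribute $O(\lambda^2\ell^2)$. Since $\tau_*<\frac12$, a node is active with probability $O(\lambda)$, so the last two kinds contribute $O(N\lambda)+O(\lambda\ell\cdot N\mu)$. Hence
\begin{equation}\label{XB}
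\EE[XB]=o(\lambda\ell).
\end{equation}

\textbf{The effect of one spark.} Let $V^\gamma$ be the largest interval containing $0$ which meets no initial $(-\gamma)$-stable interval, or the empty set if there is none. Let $S^\gamma$ be the number of $\gamma$-seeds in $V^\gamma$. Suppose $B=0$. If the range has no spark then, by considering chains, it has no active node. By Lemma \ref{confine}, nothing then changes between the second closed blocks on the two sides, and $R=R_0$.

Otherwise the range has just one spark $u$, which is regular, say of type $\alpha$. All its active nodes are $\alpha$-active and lie in $I_u$. No node between the second closed blocks changes to $\beta$. The initial run at $0$ and the two nodes bounding it lie in $[-N,N]\subseteq V^\alpha$. If $u\notin V^\alpha$, then $I_u$ misses $V^\alpha$ by $(\dagger_2)$. In that case, and also if $u$ is a dud, Lemma \ref{confine} shows that nothing in $[-N,N]$ changes, so $R=R_0$.

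If $u\in V^\alpha$ is a seed, then $[u,u+w]$ ends as a firewall by Definition \ref{regular}(i). In the final configuration, a $\beta$ node adjacent to an $\alpha$-firewall is happy, so it is the end of a $\beta$-stable interval. That interval was stable initially, since no node here changes to $\beta$. Thus the final run through $u$ covers $V^\alpha$. It cannot cover the stable intervals which bound $V^\alpha$, so $R=|V^\alpha|+O(w)$.

The range always has at most $1+B$ sparks. In every case, therefore,
\begin{equation}\label{approx}
\begin{split}
\Big|R-R_0-\sum_\gamma|V^\gamma|S^\gamma\Big|&\le Cw(S^\alpha+S^\beta)+C\ell XB,\\
\Big|\one\{0\text{ is changed}\}-\sum_\gamma S^\gamma\one\{0\text{ is initially }-\gamma\}\Big|&\le CB.
\end{split}
\end{equation}

\textbf{Completing the argument.} Fix $t\ne0$. Condition on the type of $0$ and on $u=\lfloor t\ell\rfloor$ being an $\alpha$-seed. With high probability no $\beta$-stable interval contains $0$ or, by $(\dagger_2)$, comes within $2N$ of $u$. The other intervals are unaffected by the conditioning. By Lemma \ref{poisson}, the probability that $u\in V^\alpha$ tends to $e^{-|t|}$, and on this event $|V^\alpha|/\ell$ tends in law to $|t|$ plus two independent exponentials of mean $1$. The bound \eqref{Xtail} justifies taking expectations and summing over $u$. We obtain
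\[ \EE S^\alpha\sim\frac{\lambda\ell}2\int e^{-|t|}\,dt=\lambda\ell,\qquad
\EE\big[|V^\alpha|S^\alpha\big]\sim\frac{\lambda\ell^2}2\int(|t|+2)e^{-|t|}\,dt=3\lambda\ell^2, \]
whichever type $0$ has. With \eqref{XB} and \eqref{approx} this gives both asymptotic formulae in Theorem \ref{sub}.

If $\tau_*\le\frac14$, an interval is stable with probability $e^{-o(w)}$, so we may define closed blocks using some $\ell=e^{o(w)}$ with $\ell\ge N$. A node is active with probability at most $e^{-cw}$, and $R=R_0$ unless the range has an active node. So \eqref{Xtail} gives $\EE|R-R_0|\le C\ell^2e^{-cw}\to0$.

Finally, let $\psi(t)=t\log2t+(1-t)\log(2-2t)$. For fixed $\tau\in(\frac14,\kappa)$, Stirling's formula shows that $\lambda/\mu^2$ has order $\sqrt w\,e^{2w(\psi(2\tau)-\psi(1-\tau))}$. As $\psi$ increases on $[\frac12,1]$, the exponent has the sign of $3\tau-1$. This proves Theorem \ref{sub}.

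\section{The case \texorpdfstring{$\kappa\le\tau<\frac12$}{tau between kappa and 1/2}}\label{secmain}

We prove Theorems \ref{crit} and \ref{main} together. In both, $x\to\infty$, $h\le0.6w$ and $\mu/\lambda\to b<\infty$.

\textbf{Outline.} As in \cite{OF}, we study a race between growing regions. We do not need to know the speed of a front, only that all fronts have the same speed to first order. We cut the line into segments and show that a front essentially starts afresh in each. Its travel time is then a sum of nearly independent terms. There will be enough segments for a law of large numbers, but few enough that nothing unusual happens at any of the cuts.

Put $L=1/\lambda$. Stirling's formula gives $we^{x^2/3}\le L\le we^{x^2}$. Say that $x$ is \emph{small} if $x\le w^{1/12}$, and \emph{large} otherwise. Set
\[ m=\lceil x^{100}\rceil,\qquad \ell=\lfloor L/m\rfloor,\qquad
\theta=\begin{cases}16x^4h/w&x\text{ small},\\ 3w^3&x\text{ large},\end{cases}\qquad \Lambda=10\theta\ell/w. \]
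Then $h/w\le\theta\le x^{42}h/w$, and $\ell/w$ grows faster than any power of $x$.

\emph{Checkpoint} $i$ is the node $y_i=i\ell$. Its \emph{core} is $\NN_i=\NN(y_i)$, and its \emph{zone} $Z_i$ is the set of nodes within $xw$ of $y_i$. The \emph{segment} $S_i$ is the interval between $\NN_i$ and $\NN_{i+1}$. It is \emph{clean} if it has no spark or barrier. Let $t_i^\gamma$ be the first time at which some node of $\NN_i$ is $\gamma$-active. Let $s_i^\gamma$ be the first time at which $\gamma\Theta\ge\frac75h$ throughout $Z_i$.

\subsection*{The likely events}
Fix $A$. We consider the checkpoints in the \emph{window} $[-AL,AL]$, and use the construction by delays. The following events, which refer to $[-(A+1)L,(A+1)L]$, hold with high probability.

\textbf{Calm.} \emph{Every interval of at most $N$ nodes, lying within $2xw$ of a checkpoint, has initial bias of modulus at most $h/5$.} By the maximal form of Hoeffding's inequality, this fails with probability $O(mxe^{-cx^2})$.

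\textbf{Sparse.} \emph{All sparks are regular, and every initial $\gamma$-stable interval begins within $w$ of a $\gamma$-barrier. After division by $L$, the seeds, duds and barriers match the limiting Poisson points to within $o(1)$.} Here we use Lemmas \ref{sparks} and \ref{poisson}, and choose the coupling accordingly.

It follows that each segment has at most one spark or barrier, and that none lies within $(2x-1)w$ of a checkpoint. Chains cannot cross a zone. So a segment has initially $\gamma$-active nodes only if it has a $\gamma$-spark $u$, and they then lie in $I_u$.

\textbf{Prompt.} \emph{If $x$ is large, all $E_{v,1}$ and $E_{v,2}$ are at most $w^2$. If $x$ is small, then $E_{v,1}\le\theta$ for at least $2h$ nodes of each initial type in each interval of $\lfloor w/2\rfloor$ nodes, and for at least $2h$ initially unhappy nodes in $I_u$, for each spark $u$.} The first statement follows from a union bound. In the second, each count is binomial with mean at least $4h$. So it fails with probability $O(Le^{-ch})$, and $\log L=o(h)$.

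\textbf{Permanent.} \emph{If $s_i^\gamma<\infty$, then all of $\NN_i$ is $\gamma$-active at all later times.} Apply Lemma \ref{perm} at the stopping time $s_i^\gamma$, with $H=\frac75h$ and $J=[y_i-2w,y_i+2w]$. Each application fails with probability $o(1/m)$.

In particular, $s_i^\gamma<t_i^{-\gamma}$ implies $t_i^{-\gamma}=\infty$. We then say that checkpoint $i$ is \emph{secured by $\gamma$}.

\subsection*{Passage times}
We state definitions and lemmas for $\alpha$ moving to the right. The other three cases are the same. Consider the following \emph{auxiliary process}, started from the initial configuration. The nodes of $\NN_i$ are \emph{enabled} at time $0$, and a node of $S_i$ is enabled when it first becomes $\alpha$-active. A $\beta$ node $v$ changes to $\alpha$ at time $E_{v,1}$ after it is enabled, and nothing else changes. Let $P_i$ be the first time at which a node of $\NN_{i+1}$ is $\alpha$-active, and put
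\[ \bar P_i=\min(P_i,\Lambda),\qquad \Upsilon=m\,\EE\bar P_0. \]
By symmetry, $\Upsilon$ does not depend on the type or the direction.

For $y\in S_i$, let $t(y)\le P_i$ be the first time at which a node of $S_i\cup\NN_{i+1}$ strictly to the right of $y$ is $\alpha$-active in this process.
\begin{enumerate}
\item[$(\dagger_3)$] Suppose $S_i$ is clean and $|\Theta_0(v)|\le h/5$ for all $v\in(y,y+w]$. If $t(y)<\infty$, then at least $\frac25h$ nodes of $(y-w,y]$ have changed by time $t(y)$.
\end{enumerate}
Indeed, the newly active node has a neighbour which has changed, and no node beyond $y$ has changed. So it lies in $(y,y+w]$, and its bias has risen by at least $\frac45h$.

\begin{lem}[Steady progress]\label{steady}
We have $\Lambda=o(\Upsilon)$. With high probability, uniformly over checkpoints $i<j$ in the window, the sum of $\bar P_k$ over the clean segments between them is $\Upsilon\big((y_j-y_i)/L+o(1)\big)$.
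\end{lem}
\begin{proof}
Take points $y\in S_0$ spaced $w$ apart. Each has, with high probability, two properties: the bias condition in $(\dagger_3)$ holds, and fewer than $\frac25h$ nodes of $(y-w,y]$ have $E_{v,1}<h/(5w)$. So with high probability $S_0$ is clean and more than $\ell/(2w)+1$ of the points have both properties. For each of these, except possibly the first, $(\dagger_3)$ gives $t(y)\ge t(y-w)+h/(5w)$. Hence $\EE\bar P_0\ge\ell h/(20w^2)$, and
\[ \Lambda\sqrt m/\Upsilon\le200x^{42}/\sqrt m\to0. \]
The $\bar P_k$ with $k$ even are independent and identically distributed in $[0,\Lambda]$, as are those with $k$ odd. Now apply Kolmogorov's maximal inequality to each family. The number of segments which are not clean is bounded in probability, so omitting them costs $o(\Upsilon)$.
\end{proof}

We assume from now on that all these events hold. The next two lemmas are deterministic.

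Suppose $t^\alpha_i<\infty$, and choose a node $v\in\NN_i$ which is $\alpha$-active at that time. Some neighbour of $v$ has changed to $\alpha$, and it lies outside $\NN_i$. So $v\ne y_i$. We say that $\alpha$ \emph{arrives from the left} if $v<y_i$, and from the right otherwise.

\begin{lem}[Fronts are not fast]\label{notfast}
Suppose $\alpha$ arrives at checkpoint $i+1$ from the left, and $S_i$ has no $\alpha$-seed. Then $S_i$ has no $\beta$-barrier, and $t_i^\alpha<t_{i+1}^\alpha$. If $S_i$ is clean, then $t_{i+1}^\alpha\ge t_i^\alpha+P_i$.
\end{lem}
\begin{proof}
One of the last $w$ nodes of $S_i$ changes to $\alpha$ by time $t_{i+1}^\alpha$. If $S_i$ had a $\beta$-barrier it would have no spark, and Lemma \ref{confine}, applied between the stable interval and $\NN_{i+1}$, would forbid this change. If $t_i^\alpha\ge t_{i+1}^\alpha$, then Lemma \ref{confine} applied to $S_i$ would forbid it.

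Let $S_i$ be clean, and start the auxiliary process at time $t_i^\alpha$. Before then no node of $\NN_i\cup S_i$ is $\alpha$-active. We claim that, up to time $t_{i+1}^\alpha$, each initially $\beta$ node $v$ of $\NN_i\cup S_i$ changes in the auxiliary process no later than in the true one. For if this holds for the earlier changes, then $v$ is enabled by the time it is first unhappy in the true process, and its first change there takes at least $E_{v,1}$ longer. The claim gives the last assertion.
\end{proof}

Applying the lemma repeatedly, we can \emph{trace back} any finite $t_i^\gamma$ through consecutive checkpoints. The times strictly decrease, so the direction never reverses. With Lemma \ref{steady} we get:
\begin{enumerate}
\item[$(\dagger_4)$] The trace visits only checkpoints with $t^\gamma$ finite, and passes no $(-\gamma)$-barrier. It ends next to a segment with a $\gamma$-seed, or at the edge of the window. If it covers distance $dL$, then $t_i^\gamma\ge\Upsilon(d-o(1))$.
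\end{enumerate}

\begin{lem}[Fronts are not slow]\label{notslow}
Suppose $S_{i-1},S_i,S_{i+1}$ have no $\beta$-seed and $S_i$ has no $\beta$-barrier. Let $t^*=\min\{t_j^\beta:i-1\le j\le i+2\}$. Each of the following holds, provided its right-hand side is less than $t^*$:
\begin{enumerate}
\item[(a)] if $S_i$ has an $\alpha$-seed, then $s_i^\alpha,s_{i+1}^\alpha\le\Lambda$;
\item[(b)] $s_{i+1}^\alpha\le s_i^\alpha+\Lambda$;
\item[(c)] if $S_i$ is clean, then $s_{i+1}^\alpha\le s_i^\alpha+\bar P_i+\Lambda/m$.
\end{enumerate}
\end{lem}
\begin{proof}
All times below are less than $t^*$. Let $Y$ be the set of nodes within $3w$ of $Z_i\cup S_i\cup Z_{i+1}$. By Lemma \ref{confine}, the only changes to $\beta$ in $Y$ are at most $\log w$ first changes near a $\beta$-dud in $S_i$. By $(\dagger_2)$, no subinterval of $Y$ is $\beta$-stable at any of these times. Biases in the two zones do not decrease. If $x$ is small there are no duds, so no node of $Y$ is initially $\beta$-active and none changes to $\beta$.

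Call an interval \emph{ignited} if $x$ is large and it is an $\alpha$-firewall, or if $x$ is small and it consists of $\lfloor w/2\rfloor$ nodes which are $\alpha$-active. We claim:
\begin{enumerate}
\item[$(*)$] Let $d\ge w$. At time $4\theta d/w$ after a subinterval of $Z_i\cup S_i\cup Z_{i+1}$ is ignited, all nodes of $Z_i\cup Z_{i+1}$ within distance $d$ of it have bias at least $\frac75h$.
\end{enumerate}
If $x$ is large, a $\beta$ node adjacent to the firewall is unhappy until it changes, since otherwise it would be the end of a $\beta$-stable interval. This change is its first or second, so it takes time at most $w^2$. After time $2dw^2$ the nodes in question have bias $N$. If $x$ is small, then within time $\theta$ at least $2h$ nodes of the ignited interval have changed to $\alpha$. Every node within $\lceil w/2\rceil$ of it then has bias more than $-h+4h$. Repeating this step $\lceil2d/w\rceil$ times proves $(*)$.

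For (a), Definition \ref{regular} and \textbf{Prompt} give an ignited interval at the seed by time $\theta$. For (b), the core $\NN_i$ is $\alpha$-active from time $s_i^\alpha$, so it contains an ignited interval by time $s_i^\alpha+\theta$. In both cases apply $(*)$ with $d=2\ell$.

For (c) we may assume $P_i\le\Lambda$, by (b). No node of $Y$ changes to $\beta$, so active nodes stay active. By induction on the changes, each change of the auxiliary process started at time $s_i^\alpha$ occurs no later in the true process. By $(\dagger_3)$, at time $s_i^\alpha+P_i$ at least $\frac25h$ nodes have changed in $(y-w,y]$, for every $y\in[y_{i+1}-4w,y_{i+1}-2w]$. As in \cite{BEL}, we now add the contributions from the two sides of a node. Each $v\in[y_{i+1}-4w,y_{i+1}-3w]$ has two disjoint such intervals in its neighbourhood, so its bias is at least $-\frac15h+\frac85h$. After a further time $\theta$ there is an ignited interval here. Apply $(*)$ with $d=2xw$, and note that $\theta+8x\theta\le\Lambda/m$.
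\end{proof}

\subsection*{The final configuration}
Since $A$ is arbitrary, it suffices to treat the gap between two consecutive seeds $z<z'$ of $\Pi_b$ in $(-A,A)$. Let $q,q'$ be as in the definition of $\Pi_b$. We describe the positions of checkpoints in units of $L$.

\textbf{Near a seed.} Suppose $S_i$ has an $\alpha$-seed. The limiting point is at positive distance from all $\beta$-seeds and from $\pm A$. So $(\dagger_4)$ and $\Lambda=o(\Upsilon)$ give $t^*>\Lambda$ in Lemma \ref{notslow}. Thus both checkpoints adjacent to a seed are secured by its type, by time $\Lambda$.

This step uses no initial types outside $[-(A+1)L,(A+1)L]$. The core of a secured checkpoint ends as a firewall, and $[-L,L]$ has an $\alpha$-seed with probability at least $c$. So Lemma \ref{tails} applies, and $R/L$ has uniformly exponential tails.

\textbf{Inside a domain.} Let $z$ have type $\alpha$. Put $e=q$ if $z'$ has type $\alpha$, and $e=\min(q,\max(q',\frac{z+z'}2))$ otherwise. We show by induction from left to right that each checkpoint $i$ in $(z,e-\epsilon)$ is secured by $\alpha$, and that the bounds of Lemma \ref{notslow} hold at each step. By Lemma \ref{steady} these bounds sum to
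\begin{equation}\label{arrival}
s_i^\alpha\le\Upsilon\big(y_i/L-z+o(1)\big).
\end{equation}
For the step from $i$ to $i+1$ we have $t_{i-1}^\beta=t_i^\beta=\infty$. Suppose $t_j^\beta<\infty$, where $j\in\{i+1,i+2\}$. Its trace cannot pass checkpoint $i$, so it runs right as far as $z'$. Then $z'$ has type $\beta$, since the adjacent checkpoint is secured by the type of $z'$. The trace passes no $\alpha$-barrier, so $y_j/L\ge q'-o(1)$. Since $y_j/L\le e-\epsilon+o(1)$, it follows that $y_j/L\le\frac{z+z'}2-\epsilon+o(1)$. By $(\dagger_4)$,
\[ t_j^\beta\ge\Upsilon\big(\tfrac{z'-z}2+\epsilon-o(1)\big), \]
which exceeds the bound \eqref{arrival} for $i+1$. So the proviso in Lemma \ref{notslow} is met, and the induction continues.

Now take a segment with no $\beta$-seed or $\beta$-barrier, between two checkpoints secured by $\alpha$. By Lemma \ref{confine} and $(\dagger_2)$, it never meets a $\beta$-stable interval. The cores end as firewalls, and the first $\beta$ node after a firewall would be unhappy. So the whole segment ends with type $\alpha$. Together with the symmetric statements, this deals with all domains of $\Pi_b$.

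\textbf{Outside the domains.} Suppose $q<q'$, and that a checkpoint in $(q+\epsilon,q'-\epsilon)$ has $t^\gamma<\infty$. Say its trace runs left. It passes the barrier $q$, so $\gamma$ is opposite to the type of $z$. It then visits the checkpoint adjacent to $z$, which is impossible. So none of these cores ever changes. By Lemma \ref{confine}, there are at most $\log w$ changes between them for each dud.

We have proved part (1) of convergence to $\Pi_b$. Each endpoint of a domain is a barrier of the opposite type or an endpoint of a domain of the opposite type, so the corresponding final run does end there. If $0$ is in no domain, the nearby cores are unchanged and contain both types, so $R=o(L)$. Hence $R/L$ converges in law, and the tail bound gives convergence of moments. The explicit formulae, and the assertion about $\tau=\kappa$, are derived in Section \ref{def2}.

\section{The case \texorpdfstring{$\frac12-\tau=O(w^{-1/2})$}{tau close to 1/2}}\label{sechalf}

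\textbf{Outline.} We follow the plan of Holden and Sheffield \cite{HS}. An integral equation describes times of order $w^{-1/2}$, and the intervals which are then strongly biased survive. We avoid the question of uniqueness for this equation. Instead we use monotonicity to show that all of its solutions produce the same pattern.

Suppose $h/\sqrt w\to a$. Put
\[ g_-(y)=\one\{y>a\}-\one\{y\le-a\},\qquad g_+(y)=\one\{y\ge a\}-\one\{y<-a\}. \]
A \emph{solution} with continuous initial data $f$ is a function
\[ Y_t(u)=f(u)+\int_{u-1}^{u+1}G_t(v)\,dv,\qquad G_t(v)=\int_0^tg_s(v)\,ds, \]
where $g$ is measurable and $g_-(Y)\le g\le g_+(Y)$ almost everywhere. If $Y$ is a solution then so is $-Y$. There is a least solution, which is measurable in $f$. To obtain it, start from $f-2t$ and iterate the equation with $g=g_-(Y)$; the iterates increase, and $g_-$ is left-continuous.

From now on $f(u)=\mathcal B(u+1)-\mathcal B(u-1)$, where $\mathcal B$ is a two-sided Brownian motion.

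\begin{lem}\label{tight}
The fields $w^{-1/2}\Theta_{t/\sqrt w}(\lfloor uw\rfloor)$ are relatively compact in law for locally uniform convergence. Every limit point is a solution with data $f$.
\end{lem}
\begin{proof}
The initial field converges by Donsker's theorem. Use the clocks. For each change of a node $v$ to $\gamma$ at time $t$, place mass $2/\sqrt w$ at $(t\sqrt w,v/w)$, and call this measure $\nu^\gamma$. The analogous measure for all rings at nodes of initial type $-\gamma$ converges to Lebesgue measure. In a bounded region the expected number of nodes which ring twice is $O(1)$. So the $\nu^\gamma$ are tight, and their limits have densities $g^\gamma\le1$. The increment of the field at $(t,u)$ is, up to rounding, $(\nu^\alpha-\nu^\beta)([0,t]\times[u-1,u+1])$. It therefore converges locally uniformly along with the measures. In the limit $g^\gamma=1$ on the open set $\{\gamma Y>a\}$, and $g^\gamma=0$ on $\{\gamma Y<a\}$. Take $g=g^\alpha-g^\beta$.
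\end{proof}

\textbf{Domains.} Suppose $\gamma Y_t>a$ on a compact interval $J$ of length greater than $1$. While this holds, $\gamma\,\partial_tY(u)\ge2|J\cap[u-1,u+1]|-2\ge0$ on $J$. So it holds for ever, and $\gamma Y_t\to\infty$ locally uniformly in the interior of $J$. Let $D^\gamma(Y)$ be the union of the interiors of all such $J$. Almost surely, for every $M$, there are intervals of length $2$ with $f>M$, and others with $f<-M$, arbitrarily far out in both directions. We only consider data which differ from $f$ by a bounded function. So all components of $D^\gamma(Y)$ are bounded, and they have length greater than $1$.

\textbf{Comparison.} Let $Y,Y'$ be solutions with $Y_0<Y_0'$ everywhere. Then $Y<Y'$ everywhere and $g\le g'$ almost everywhere. To see this, take two distant intervals of length $2$ on which $Y_0>a$, so that $g=g'=1$ there. While $Y<Y'$ on the compact interval between them, we have $g\le g_+(Y)\le g_-(Y')\le g'$ there, and so $Y'-Y$ does not decrease there.

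\begin{lem}[Endpoints move]\label{move}
Let $Y_0<Y_0'$ everywhere. Let $e$ be the right endpoint of a component of $D^\alpha(Y)$, and $e'$ that of the component of $D^\alpha(Y')$ containing it. Then $e'>e$. If $e'\le e+1$, then $(e,e'+1)\subseteq D^\beta(Y)$.
\end{lem}
\begin{proof}
We first show that
\begin{equation}\label{edge}
\sup_tY_t(e)<\infty\qquad\text{and}\qquad G_t/t\to-1\ \text{ in }L^1(e,e+1).
\end{equation}
Choose $\eta\in(0,\frac12)$ and $t_0$ so that $Y_t>a$ on $[e-1-\eta,e-\eta]$ for $t\ge t_0$. There $G_t\ge t-2t_0$. So for $u\in[e-\eta,e]$,
\[ Y_t(u)-Y_t(e)=Y_0(u)-Y_0(e)+\int_{u-1}^{e-1}G_t-\int_{u+1}^{e+1}G_t\ge-C. \]
If $Y_t(e)>a+C$ for some $t\ge t_0$, then $Y_t>a$ on a neighbourhood of $[e-1-\eta,e]$, which would put $e$ in $D^\alpha(Y)$. This proves the first assertion. The second follows, since $G_t/t\to1$ in $L^1(e-1,e)$ and $G_t\ge-t$.

Suppose $e'=e$. Let $I=[e-\frac12,e+\frac12]$, let $\epsilon=\min_I(Y_0'-Y_0)$, and put $\zeta(t)=\epsilon+\int_I(G_t'-G_t)$. By \eqref{edge} for both solutions, $\zeta(t)=o(t)$. On $I$ we have $Y_t'\ge Y_t+\zeta(t)$. So for almost every $t$,
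\begin{equation}\label{growth}
\frac{d\zeta}{dt}\ge\int_I\big(g_-(Y_t+\zeta)-g_+(Y_t)\big)=\sum_\pm\big|\{u\in I:\pm a-\zeta<Y_t(u)<\pm a\}\big|.
\end{equation}
Note that $Y_t-Y_0$ is $2t$-Lipschitz, and that $Y_t(e-\frac12)>a$ for large $t$. By \eqref{edge} for $Y'$, there is a set of times of density $1$ at which $Y'_t\le-a$ somewhere in $I$. At large such times $Y_t$ crosses $(a-\epsilon,a)$ in $I$. As $Y_0$ is uniformly continuous on $I$, the crossing has length at least $\epsilon/(4t)$. Hence $\zeta\to\infty$.

By \eqref{edge} for $Y'$ again, $Y_t(e)\le C-\zeta(t)$. So for large $t$, the function $Y_t$ crosses all but a bounded part of each of the two ranges in \eqref{growth}. Each term there is thus at least $(\zeta-C')/(2t)$, for a constant $C'$. This makes $(\zeta-C')/t$ eventually positive and non-decreasing, contradicting $\zeta=o(t)$. So $e'>e$.

If $e'\le e+1$, then \eqref{edge} and $G\le G'$ give $G_t/t\to-1$ in $L^1(e,e'+1)$. This interval has length greater than $1$, so $Y_t\to-\infty$ uniformly on its compact subsets.
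\end{proof}

\begin{lem}[The pattern is unique]\label{unique}
Almost surely, all solutions with data $f$ have the same sets $D^\alpha$ and $D^\beta$. Their components alternate, and cover $\mathbb R$ apart from their endpoints.
\end{lem}
\begin{proof}
Let $\phi(u)=\int_{u-1}^{u+1}e^{-|v|}\,dv$, and let $Y^\epsilon$ be the least solution with data $f+\epsilon\phi$. For each rational $q$ and type $\gamma$, consider the two endpoints of the component of $D^\gamma(Y^\epsilon)$ containing $q$, taking both to be $q$ if there is no such component. These are monotone functions of $\epsilon$, so outside a countable set of $\epsilon$ they are all continuous. Whether this holds at $\epsilon$ is a measurable property of $f+\epsilon\phi$. By Fubini's theorem it holds almost surely at some fixed $\epsilon$. The laws of $f$ and $f+\epsilon\phi$ are equivalent by the Cameron--Martin theorem, so it holds almost surely at $0$.

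Now Lemma \ref{move}, applied to $Y^0$ and $Y^\epsilon$ for small $\epsilon>0$, shows that each component of $D^\alpha(Y^0)$ is immediately followed by one of $D^\beta(Y^0)$. By reflection it is also immediately preceded by one. Using $-Y^0$ and $-Y^{-\epsilon}$ gives the same with the types exchanged. This proves the second assertion for $Y^0$. Any solution $Y$ with data $f$ satisfies $Y^0\le Y\le Y^\epsilon$ for all $\epsilon>0$. So $D^\alpha(Y)\supseteq D^\alpha(Y^0)$ and, by continuity of the endpoints, $D^\beta(Y)\supseteq D^\beta(Y^0)$. These are disjoint open sets, so equality holds.
\end{proof}

\textbf{Completing the argument.} Pass to a subsequence along which the fields of Lemma \ref{tight} converge, almost surely after a coupling. Fix a finite grid and a large number $M$. Let $J$ be an interval of length greater than $1$ with endpoints in the grid. If $J$ is a compact subset of $D^\gamma$, then for large $t$ we have $\gamma Y_t>M+1$ on a neighbourhood of $J$. Apply Lemma \ref{perm} at time $t/\sqrt w$, with $H=M\sqrt w$, to each of the finitely many intervals $wJ$ which satisfy its hypothesis for either type. Let $w\to\infty$, then $t\to\infty$, then $M\to\infty$. We conclude that with high probability $wJ$ ends as a $\gamma$-firewall whenever $J\subseteq D^\gamma$.

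The grid was arbitrary and, by Lemma \ref{unique}, the limit does not depend on the subsequence. This gives part (1) of convergence, and convergence in law of $R/w$. Finally, for fixed $M$, with probability at least $c$ we have $\Theta_0\ge M\sqrt w$ throughout $[-2w,2w]$. So Lemmas \ref{perm} and \ref{tails} give exponential tails for $R/w$, and Theorem \ref{half} follows.

\section{The standard model}\label{secstd}

We prove Theorem \ref{transfer}. As in \cite{BK,BEL}, the point is that the numbers $U_\alpha,U_\beta$ of unhappy nodes of the two types stay balanced. Those papers use the differential equation method. We compare the two generators directly. In this section $w$ is fixed, time is bounded, and constants may depend on everything except $n$.

Run the standard model $\eta_t$ in continuous time, letting each unhappy pair of opposite types swap at rate $1/\max(U_\alpha,U_\beta)$. Each unhappy node then changes at rate at most $1$, and the total shortfall from rate $1$ is $|\Delta|$, where $\Delta=U_\alpha-U_\beta$. Let $F$ be the sum of all $n$ translates of a fixed function of the initial and current types in $[-k,k]$. Given $\eta_0$ and $t$, let $F_s(\eta)$ be the expectation of $F$ after running the simple model from $\eta$ for time $t-s$.

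Changing one node of $\eta$ alters $F_s$ by at most $C$. Indeed, under common clocks each discrepancy creates new ones at rate at most $N$.

Call the intervals between initial firewalls \emph{cells}, and call two nodes \emph{linked} if their cells are within distance $2k$. Cell lengths have exponential tails, so the number $Q$ of linked pairs has $\EE Q\le Cn$. Cells evolve independently in the simple model. So for unlinked $u,v$, the effect on $F_s$ of changing both is exactly the sum of the two separate effects. Linked pairs swap at total rate at most
\[ \min(Q,U_\alpha U_\beta)/\max(U_\alpha,U_\beta)\le\sqrt Q. \]
The drift of $F_s(\eta_s)$ is the difference of the two generators applied to $F_s$. It is therefore at most $C|\Delta(\eta_s)|+C\sqrt Q$ in modulus. The martingale part has bounded jumps at rate at most $n$. Hence
\begin{equation}\label{duhamel}
\EE|F(\eta_t)-F_0(\eta_0)|\le C\sqrt n+C\int_0^t\EE|\Delta(\eta_s)|\,ds.
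\end{equation}
Take $F=\Delta$. Then $F_0(\eta_0)$ has mean $0$ by symmetry, and variance $O(n)$ by the Efron--Stein inequality. Gronwall's lemma gives $\EE|\Delta(\eta_t)|=O(\sqrt n)$. Now use \eqref{duhamel} for general $F$, and divide by $n$. By rotation invariance, the local laws of the two models at times $0$ and $t$ differ by $O(n^{-1/2})$. Those of the simple model converge to the laws on $\mathbb Z$, since initial firewalls isolate any bounded interval.

Finally, suppose that $[-K,K]$ has initial firewalls on both sides of $[-k,k]$, and has no unhappy node at time $t$. Then in either model the types in $[-k,k]$ are already final. This is a local event, and on $\mathbb Z$ its probability tends to $1$ as $t\to\infty$ and then $K\to\infty$. So the local laws of the final configurations converge. Initial firewalls of both types give $R$ exponential tails uniformly in $n$, so its moments converge too.

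\section{Proofs deferred from Section \ref{secnot}}\label{def1}

\subsection{Proving Lemma \ref{perm}}
Let $K=\lceil\log^2w\rceil$ and $H_k=H+k\sqrt w$. For $0\le k\le K$, let $J_k$ be the set of nodes within distance $\sum_{k\le j<K}\lceil H_j\rceil$ of $J$. Initially the bias is at least $H_0$ on $J_0$. Use the clocks, and divide time into rounds of length $t_0=\log\frac54$.

Suppose a round starts in a configuration $\eta$ with bias at least $H_k$ on $J_k$. Measure time from the start of the round, and let $\xi_v$ be the first ring at $v$. Let $\chi$ be $+1$ on $J_k$ and $-1$ elsewhere. So long as all of $J_k$ has remained $\alpha$-active, the type of $v$ at time $t$ is $\eta(v)$ if $\xi_v>t$, and is at least $\chi(v)$ otherwise. Writing $\Theta^\eta,\Theta^\chi$ for the biases in $\eta,\chi$, we get
\[ \Theta_t(u)\ge e^{-t}\Theta^\eta(u)+(1-e^{-t})\Theta^\chi(u)+e^{-t}\sum_{v\in\NN(u)}M_v(t), \]
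where the $M_v(t)=(\eta(v)-\chi(v))(e^t\one\{\xi_v>t\}-1)$ are independent martingales, bounded on $[0,t_0]$.

Suppose the last sum has modulus at most $H_k/20$ for all $u\in J_k$ and $t\le t_0$. On $J_k$ we have $\Theta^\chi\ge1$, so the bias stays at least $\frac34H_k\ge h$. Thus $J_k$ does remain active. Since $\lceil H_k\rceil\le w$ and $|J|\ge w+1$, on $J_{k+1}$ we have $\Theta^\chi\ge2H_k$. There the bias at the end of the round is at least $(0.8+0.4-0.05)H_k\ge H_{k+1}$.

To bound the sums, cover the neighbourhoods of the nodes of $J_k$ by $O(|J_0|/w)$ blocks of $w$ nodes. Each sum is a signed combination of at most four initial partial sums of blocks. Let $M^*(t)$ be the largest modulus of an initial partial sum in one block. It is a submartingale. Doob's inequalities, first in time and then in space, give for $\rho>0$
\[ \PP\Big(\sup_{t\le t_0}M^*(t)\ge y\Big)\le e^{-\rho y}\,\EE e^{\rho M^*(t_0)}\le8e^{-\rho y+C\rho^2w}. \]
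So the round fails with probability at most $C(|J_0|/w)e^{-cH_k^2/w}$. Since $|J_0|/w\le|J|/w+H/\sqrt w$, summing over $k$ gives the first term in the lemma. If no round fails, then $J$ is a firewall as soon as all its clocks have rung. The probability that one has not rung after $K$ rounds is at most $|J|(4/5)^K$. \qed

\subsection{Proving Lemma \ref{sparks}}
We use the cycle lemma \cite{DM}: if a sequence of integers, each at most $1$, has sum $S$, then exactly $S^+=\max(S,0)$ of its cyclic shifts have all partial sums positive. We also use two facts about sampling without replacement. Hoeffding's inequality remains valid \cite{Ho}. Also, $r$ draws from an urn of $N$ balls of two colours are within $O(r/N)$ in total variation of independent draws \cite{DF}.

\textbf{The density of sparks.} Take $\gamma=\alpha$ and $u=0$, and put $\delta=h/(2N)$. Let $\PP'$ denote probability given $\Theta_0(0)=h$, an event of probability $2^{-N}\binom N{T-1}$. For $1\le j\le N$, the increment $W(-j)-W(1-j)$ is determined by the pair of types at $-w-j$ and $w+1-j$. Under $\PP'$ these pairs are exchangeable. The increments lie in $\{-1,0,1\}$ and have mean $\delta$. Let $\mathcal S_M$ be the event that $W(-j)>0$ for $1\le j\le M$. For $M\le N$ the cycle lemma gives
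\begin{equation}\label{ballot}
\PP'(\mathcal S_M)=\EE'[W(-M)^+]/M=\delta+O(M^{-1/2}).
\end{equation}
The event that $0$ is a spark is $\mathcal S_N$, and $\delta\sqrt N=x/2\to\infty$. This gives the stated density.

\textbf{Smoothness.} Regard each of the eleven blocks $\NN(iN)$, $|i|\le5$, as a cycle. Let $\mathcal A$ be the event that the bias of some arc of one of them differs from its mean under $\PP'$ by more than $h/(11\sqrt x)$. Doob's $L^2$ inequality gives $\PP'(\mathcal A)=O(Nx/h^2)=O(1/x)$. (For the central block, the $j$th centred partial sum divided by $N-j$ is a martingale; apply this from each end.) The event $\mathcal A$ is invariant under cyclic shifts of the $N$ pairs. By the cycle lemma and the Cauchy--Schwarz inequality,
\[ \PP'(\mathcal A\cap\mathcal S_N)=\EE'[W(-N)^+\one_{\mathcal A}]/N\le C\delta\,\PP'(\mathcal A)^{1/2}=o(\delta). \]
Outside $\mathcal A$ the spark is smooth.

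\textbf{Long cascades succeed.} Put $M=\lfloor w/x\rfloor$. By \eqref{ballot}, conditioning on $\mathcal S_M$ instead of $\mathcal S_N$ alters probabilities by $o(1)$. Reveal the first $M$ pairs. The remaining types in $\NN(0)$ are then uniformly arranged, with a proportion $\tau_*+o(1)$ of $\beta$ nodes.

Write $n(J)$ for the initial number of $\beta$ nodes in $J$. Let $\mathcal G_K$ be the event that $W(j)\le n([0,j))$ for all $K<j\le w$. This inequality says that
\[ n((w,w+j])\le n([-w,-w+j))+n([0,j)). \]
The left side has mean $j/2$. The unrevealed nodes on the right contribute a mean of $(2\tau_*-o(1))j$. Since $\tau_*>\frac14$, Hoeffding's inequality shows that $\mathcal G_K$ fails with conditional probability at most $Ce^{-cK}$.

Suppose $K\le\log w$, $k(0)>K$, and $\mathcal G_K$ holds. Change the $\beta$ nodes of $I_0$ with $W\le K$, in increasing order of $W$. Each is unhappy in its turn, since $k(0)>K$. They include all $\beta$ nodes of $[0,K]$, since $W(j)\le j$. By $\mathcal G_K$ we can then change the remaining $\beta$ nodes of $[0,w]$ from left to right. Taking $K=\lfloor\log w\rfloor$ gives Definition \ref{regular}(i) with high probability.

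For a smooth spark, this sequence begins with at least $cw$ changes in $I_0$, and the $i$th of these is at a node with $W<i$. So $k(0)\ge cw$. Thus, for each fixed $K$,
\begin{equation}\label{fixedK}
0\le\PP'(k(0)>K\mid\mathcal S_N)-\PP'(0\text{ is a seed}\mid\mathcal S_N)\le Ce^{-cK}+o(1).
\end{equation}

\textbf{The case $\tau_*<\frac12$.} For fixed $r$, the values $W(j)$ and the positions of the $\beta$ nodes in $[-r,r]$ converge under $\PP'$ to the walk and marks which define $p(\tau_*)$. By Hoeffding's inequality, the probability that $W(j)\le K$ for some $r<|j|\le N$ tends to $0$ as $r\to\infty$, uniformly in $w$. The same holds for the limiting walk. Since $\PP'(\mathcal S_N)$ is bounded below, letting $w$, $r$ and $K$ tend to infinity in turn in \eqref{fixedK} gives the limit $p(\tau_*)$.

To see that $p(\tau_*)>0$, note that the number of marks in $[0,j)$ minus $W_j$ is a random walk with drift $2\tau_*-\frac12>0$. With positive probability it never becomes negative, independently of $(W_j)_{j<0}$. In that case the $i$th non-negative mark has $W_j<i$, for every $i$.

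\textbf{The case $\tau_*=\frac12$.} Let $r=\lfloor w/x^3\rfloor$ if $x\le w^{1/12}$, and $r=\lfloor1/\delta\rfloor$ otherwise. Then $r\to\infty$, $r=o(w)$ and $r\delta^2\to0$. By smoothness, with high probability the proportion of $\beta$ nodes in the unrevealed part of $\NN(0)$ is $\frac12+O(\delta)$. So the types in $[-w,-w+r)$, $[0,r)$ and $(w,w+r]$ are within $O(r/w+\delta\sqrt r)=o(1)$ in total variation of independent fair types. For such types $W$ is a symmetric walk, independent of the types in $[0,r)$. By the arcsine law, the proportion of $j\in[0,r)$ which have type $\beta$ and $W(j)\le0$ converges in law to an almost surely positive variable. This gives Definition \ref{regular}(ii) with high probability. It also gives $k(0)>K$ with high probability for each fixed $K$, and \eqref{fixedK} completes the proof. \qed

\subsection{Proving Lemma \ref{ratio}}
Put $M=w+1$ and
\[ \rho(T)=\frac{2^{-M}\binom MT}{2^{-N}\binom N{T-1}}=\frac MT\,2^M\,\frac{M!\,(2M-T)!}{(2M)!\,(M-T)!},
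\quad\text{so that}\quad \frac\mu\lambda=\frac{(2\tau_*-\frac12)N}{p(\tau_*)h}\,\rho(T). \]
Suppose $T-\kappa N\to s$. With $t=T/(2M)$, Stirling's formula gives
\[ \rho(T)\sim\frac1{2\sqrt2\,t}\Big(\frac{1-t}{\frac12-t}\Big)^{1/2}e^{M\varphi(t)},\qquad
\varphi(t)=(2-2t)\log(1-t)-(1-2t)\log(\tfrac12-t). \]
We have $\varphi(\kappa)=0$, $\varphi'(\kappa)=2\log\frac{1-2\kappa}{2-2\kappa}$ and $2M(t-\kappa)\to s-\kappa$. Substituting gives $\mu/\lambda\to b(s)$. In particular $\rho(\lceil\kappa N\rceil)$ is bounded above and below by positive constants. Moreover
\[ \frac{\rho(T+1)}{\rho(T)}=\frac T{T+1}\cdot\frac{M-T}{2M-T}\le\frac12. \]
The other two cases follow. (The factor $N/h$ is at most $N$, and is bounded unless $T-\kappa N\ge cN$.) \qed

\subsection{Proving Lemma \ref{poisson}}
Let $B$ be binomial with parameters $w+1$ and $\frac12$. Since $\tau_*>\frac14$, its point probabilities decrease geometrically from $T$ onwards, so $\PP(B\ge T)=O(\mu)$. The cycle lemma, used as in \eqref{ballot}, shows that a given node is a $\gamma$-barrier with probability
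\[ \PP(B=T)\,\EE[(T-B)^+]/(w+1)\sim\mu. \]
Suppose $[v,v+w]$ is $\gamma$-stable, and take the least $u\in[v-w,v]$ for which $[u,u+w]$ is. If $u$ is not a barrier, there is a $\gamma$-stable interval within distance $N$ of $[v,v+w]$ and disjoint from it. This has probability $O(w\mu^2)=o(\mu)$ for each $v$.

For the Poisson limits we use the Chen--Stein theorem \cite[Theorem 2]{AGG}. Suppose each indicator $X_i$ in a finite family is independent of those with indices outside a set $B_i\ni i$. Then the distance in total variation from independent Poisson variables with the same means is at most a constant times
\[ \sum_i\sum_{j\in B_i}\EE X_i\,\EE X_j+\sum_i\sum_{j\in B_i\setminus\{i\}}\EE[X_iX_j]. \]
Our indicators depend only on the types within distance $2N$. The first sum tends to $0$ because $N\mu\to0$ and $N\lambda\to0$. Two barriers of the same type involve disjoint stable intervals. Stability for opposite types is negatively correlated, by Harris's inequality. So any given pair of barriers has probability $O(\mu^2)$, and such pairs contribute $o(1)$ to the second sum.

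If $\mu/\lambda$ is bounded, then $h\le0.6w$ by Lemma \ref{ratio}. By $(\dagger_1)$ and $(\dagger_2)$, a spark with another spark or a barrier within $4N$ is then not smooth. It can have only boundedly many such neighbours. So by Lemma \ref{sparks} these pairs also contribute $o(1)$. \qed

\section{Proofs deferred from Section \ref{secmain}}\label{def2}

\textbf{The proportion of changed nodes.} The origin lies in no domain of $\Pi_b$ exactly when, on each side, the nearest seed is separated from it by a barrier of the type opposite to that seed. This has probability $(b/(1+b))^2$. By the law of large numbers, asymptotically half the nodes in each domain are changed. Averaging over $[0,L]$ gives
\[ \PP(0\text{ is changed})\to\frac12\Big(1-\frac{b^2}{(1+b)^2}\Big)=\frac{1+2b}{2(1+b)^2}. \]

\textbf{The mean run-length.} Put $d=1+b$. The gaps between seeds are independent, once types in a gap are recorded relative to its left seed. A gap lies inside one domain with probability $1/(2d)$, and its length is then exponential with rate $d$. Call the other gaps \emph{terminal}. They have density $\omega=1-1/(2d)$, which is also the density of domains.

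In a terminal gap, let $X$ be the distance covered from the left seed. Suppose the seeds agree. Then the gap is terminal with $X>y$ with probability $(b/d)e^{-dy}$. Suppose they differ. Then $X>y$ requires that there is no seed or opposing barrier within distance $y$. Given this, it fails exactly when the next seed comes within a further distance $y$, with no barrier opposing that seed in between. So $X>y$ has probability $e^{-dy}\big(1-(1-e^{-dy})/d\big)$. Averaging,
\[ \PP(\text{terminal},\ X>y)=\frac bd\,e^{-dy}+\frac1{2d}\,e^{-2dy}. \]
Conditionally on being terminal, therefore, $\omega\EE X=\frac{4d-3}{4d^2}$ and $\omega\EE X^2=\frac{8d-7}{4d^3}$.

A typical domain has length $X_1+S+X_2$, with independent terms. Here $X_1,X_2$ are copies of $X$, and $S$ is the total length of the complete gaps in the domain. With probability $\omega$ we have $S=0$, and otherwise $S$ is exponential with rate $d\omega$. So $\EE S=\frac1{d(2d-1)}$ and $\EE S^2=\frac4{d(2d-1)^2}$. The expected length of the domain at the origin is
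\[ \omega\,\EE(X_1+S+X_2)^2=\frac{48d^2-44d+11}{4d^3(2d-1)}=\frac{15+52b+48b^2}{4(1+b)^3(1+2b)}. \]
For $b=0$ this is $\frac{15}4$.

\textbf{The law for $b=0$.} Here $X$ is exponential with rate $2$. So $X_1+S+X_2$ has Laplace transform $\big(\frac2{2+t}\big)^2\frac{1+t}{1+2t}$, mean $2$, and density $\frac49\big(e^{-y/2}+(3y-1)e^{-2y}\big)$. The domain at the origin is chosen in proportion to its length. Multiplying by $y/2$ gives the density in Theorem \ref{main}.

\textbf{The case $\tau=\kappa$.} The number $y=1-2\kappa\in(0,1)$ satisfies $2y^y=(1+y)^{1+y}$. If $y=i/j$ in lowest terms, then $2^ji^ij^j=(i+j)^{i+j}$. This is impossible, because $j>1$ is coprime to $i+j$. So $\kappa$ is irrational, and the limit points of $\lceil\kappa(2w+1)\rceil-\kappa(2w+1)$ fill $[0,1]$. The function $b(s)$ is continuous and strictly decreasing, and the two limits in Theorem \ref{crit} are non-constant rational functions of $b$. This proves the last assertions of that theorem.

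\end{document}
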